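\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ques}[teo]{Question}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\sG}{{\mathfrak s}}
\newcommand{\bh}{{\bf h}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Dim}{\noindent{\it Proof.\ }}
\newcommand{\cvd}{\hfill$\Box$\medskip}

\title{Taut structures on $3$-manifolds, foliations and fibred faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A taut structure, in the sense of Baseilhac and Benedetti, is a class of taut ideal triangulations up to non ambiguous transits. We show that the taut structures on a $3$-manifold bounded by tori correspond bijectively to the homotopy classes of foliations whose leaves all reach the boundary and are of hyperbolic type. We deduce that two fibrations define the same taut structure if and only if they lie over the same face of the Thurston ball, with no hypothesis on the monodromy. This answers the questions of Baseilhac and Benedetti on fibred faces. Moreover, every taut triangulation which carries a fibre, layered or not, represents the taut structure of the face. Finally, we disprove their conjectural holographic classification of non ambiguous structures.
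\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to describe intrinsically the {\it taut structures} of Baseilhac and Benedetti \cite{BB}, and to use this description to determine how they depend on a fibration. Throughout, $M$ is a compact connected oriented smooth $3$-manifold whose boundary is a non empty union of tori. A taut structure on $M$ is a class of taut ideal triangulations \cite{L} up to isotopy and {\it non ambiguous transits}, that is, the $2\leftrightarrow 3$ and $0\leftrightarrow 2$ moves which preserve tautness. The set of taut structures is denoted by $\tau(M)$. Taut structures are the main examples of the {\it non ambiguous structures} on which the symmetry defects and the reduced quantum hyperbolic invariants of \cite{BB} depend.

\subsection{On fibred faces}
Suppose that $M$ fibres over $S^1$ with a fibre of negative Euler characteristic. By \cite[Theorem 1.1]{BB}, the layered triangulations of a fibration with monodromy $\psi$ define a single taut structure $\sG_\psi$. It is constant along the rays of $H^1(M;\R)\cong H_2(M,\partial M;\R)$, and it determines the face of the Thurston ball over which the fibration lies.

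Baseilhac and Benedetti ask whether $\sG_\psi$ is constant over each fibred face, or at least takes finitely many values there \cite[Questions 1.3]{BB}. They obtain a positive answer when the monodromy is pseudo-Anosov and all its singularities are punctures \cite[Theorem 1.2]{BB}. In that case Agol's veering triangulation \cite{A} is layered for the whole face. We are not aware of later progress on these questions; the subsequent work \cite{Be} proves connectivity for a different relation, on branched triangulations.

We say that a taut triangulation {\it carries} a class of $H_2(M,\partial M;\R)$ if the class is represented by a $2$-cycle with non negative coefficients on the co-oriented faces.

\begin{teo}\label{faces}
Let $M$ fibre over $S^1$ with a fibre of negative Euler characteristic.

(1) Two fibrations of $M$, with monodromies $\psi$ and $\phi$, satisfy $\sG_\psi=\sG_\phi$ if and only if they lie over the same open face of the Thurston ball. Hence every fibred face $F$ has a taut structure $\sG_F$, and the map $F\mapsto\sG_F$ is injective.

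(2) Every taut triangulation of $M$ which carries some class in the cone over an open fibred face $F$ represents $\sG_F$.
\end{teo}

The manifold need not be hyperbolic. In (2) some coefficients may vanish, and the triangulation need not be layered for any fibration. Applying (1) to the invariants of \cite[Corollary 1.8]{BB}, we get at once:

\begin{cor}
For a fibred cusped hyperbolic manifold $M$, the symmetry defects $\alpha_N(M,\rho,k_c;\sG_\psi)$ and the reduced invariants $\Hh_N^{red}(M,\rho,\kappa;\sG_\psi)$ depend on the fibration only through its fibred face.
\end{cor}

\subsection{On taut structures and foliations}
Theorem \ref{faces} follows from a description of all of $\tau(M)$, whether or not $M$ fibres. Foliations are smooth, co-oriented, of codimension one, and transverse to $\partial M$.

\begin{defi}
A foliation of $M$ is {\it ideal} if:
\begin{itemize}
\item[(F1)] every leaf meets $\partial M$;
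\item[(F2)] the double of every leaf along its boundary has non abelian fundamental group.
\end{itemize}
Two ideal foliations are {\it homotopic} if they are joined by a smooth one parameter family of ideal foliations. We denote by ${\rm Fol}(M)$ the set of homotopy classes.
\end{defi}

A taut triangulation $T$ is {\it adapted} to a foliation $\Ff$ if, roughly, every leaf is ideally triangulated by parallel copies of the faces of $T$. The precise definition is in Section \ref{LT}.

\begin{teo}\label{class}
Every ideal foliation $\Ff$ of $M$ has adapted taut triangulations, and they all represent the same taut structure $\sG(\Ff)$. The correspondence $\Ff\mapsto\sG(\Ff)$ induces a bijection
$$\sG:{\rm Fol}(M)\longrightarrow\tau(M).$$
It sends a fibration with monodromy $\psi$ to $\sG_\psi$.
\end{teo}

\subsection{On the holographic conjecture}
A classification of all non ambiguous structures, of a different kind, is proposed in \cite[Conjecture 5.10]{BB}. It predicts that such a structure is determined by its class under arbitrary pre-branching transits, together with the singular combing it induces on $\partial M$. This is false.

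\begin{teo}\label{counter}
The figure-eight knot exterior has infinitely many non ambiguous structures which are equivalent under pre-branching transits and have the same boundary combing.
\end{teo}

These examples are not taut, and we do not decide the conjecture for taut structures. In particular we leave open the following strengthening of Theorem \ref{faces} (2). Let $\bh(T)\in H_1(M;\Z)$ be the class of the oriented graph dual to $T$.

\begin{ques}
Does every taut triangulation $T$ with $\bh(T)=\bh(\sG_F)$ represent $\sG_F$?
\end{ques}

{\bf On the proofs.} The passage from a taut triangulation to a foliation is classical, since the $2$-skeleton is a branched surface without triple points and with product complement (see \cite{Ci}). Our main task is the converse, and especially uniqueness. We give the leaves hyperbolic metrics by Candel's theorem \cite{Ca}, and we use the decomposition dual to the cut locus of the boundary, as Bowditch and Epstein do for a single surface \cite{BE}. Every adapted triangulation is compatible with this decomposition for a suitable metric, and the space of metrics is connected.

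Varying a Delaunay decomposition to produce a taut triangulation is also the idea of Gu\'eritaud's construction of veering triangulations \cite{G}. The use of $\bh(T)$ as an Euler class is due to Lackenby \cite{L}. The invariant which detects the examples of Theorem \ref{counter} is part of the coloured arc-link of \cite{BB}.

Sections \ref{GEN} to \ref{CLASS} prove Theorem \ref{class}. Theorems \ref{faces} and \ref{counter} are proved in Sections \ref{FIB} and \ref{EX}.

\section{Generalities on triangulations and foliations}\label{GEN}

\subsection{Taut triangulations and their transits}
We follow \cite[Sections 2--4]{BB}. A {\it pre-branching} of an ideal triangulation co-orients the faces, ``upwards'', so that every tetrahedron has two lower and two upper faces. The lower faces share the {\it bottom diagonal} and the upper faces share the {\it top diagonal}. The other four edges are {\it square edges}. So a tetrahedron is a flip in a quadrilateral.

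The triangulation is {\it taut} if there are exactly two diagonals around each edge. The faces around an edge then form two non empty {\it stacks}, one on each side. The positive non ambiguous transits are the following; the negative ones are their inverses.

\begin{itemize}
\item The $2\to3$ move at a face $f$ between two distinct tetrahedra, provided that the top diagonal of the lower one and the bottom diagonal of the upper one are different sides of $f$. The two tetrahedra are then successive flips in a pentagon. They are replaced by the three flips having the same result.
\item The $0\to2$ (lune) move at two faces adjacent along an edge, provided that their co-orientations agree on the quadrilateral they form. In the taut case this means that they lie in different stacks. The move inserts a flip followed by its inverse. As usual the two faces are abstract, so they may be two occurrences of one face.
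\end{itemize}

These transits preserve tautness \cite[Lemma 4.5]{BB}. If $M$ has a taut triangulation, it is irreducible with incompressible boundary \cite[Proposition 10]{L}. In that case a homeomorphism which is homotopic to the identity as a map of the pair $(M,\partial M)$ is isotopic to the identity \cite[Theorem 7.1]{W}.

\medskip

{\bf On flips in a polygon.} The $2$-skeleton of the associahedron \cite{Le} is simply connected. So two sequences of flips in a polygon, with the same initial and final triangulations, are related by finitely many of the following operations:
\begin{itemize}
\item[(R1)] exchanging two consecutive flips in quadrilaterals with disjoint interiors;
\item[(R2)] inserting or deleting a flip followed by its inverse;
\item[(R3)] exchanging two flips in a pentagon with the three flips having the same result.
\end{itemize}

\subsection{Leafwise hyperbolic geometry}
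Let $\Ff$ be an ideal foliation. Using a collar of $\partial M$ on which $\Ff$ is a product, form the smooth double $(DM,D\Ff)$. By a {\it metric} we mean a smooth Riemannian metric on the tangent bundle of $D\Ff$ which is invariant under the doubling involution. The metrics form a convex set.

We use Candel's theorem \cite{Ca} (see also \cite{AS}): {\it if all leaves of a compact Riemannian surface lamination are conformally covered by the disc, then the conformal metrics of curvature $-1$ on the leaves vary continuously, together with their leafwise derivatives.}

By (F1) and (F2) it applies to $D\Ff$. So a metric makes each leaf of $\Ff$ a complete hyperbolic surface with geodesic boundary. Lengths and distances refer to this hyperbolic structure. For a smooth path of metrics, or of ideal foliations with metrics, the theorem applies to $DM\times[0,1]$. Hence the hyperbolic structures are also continuous in the parameter.

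\medskip

{\bf Arcs and polygons.} The universal cover $\tilde L$ of a leaf is a convex subset of the hyperbolic plane, bounded by geodesic {\it boundary lines}. Because of the collar, their mutual distances have a positive lower bound. An {\it arc} is the projection to $M$ of the common perpendicular of two boundary lines. Any $n\geq3$ boundary lines span a compact right-angled $2n$-gon in $\tilde L$. We call its projection a {\it polygon} with $n$ sides, the {\it sides} being the $n$ arcs in its boundary. Thus a ``triangle'' is a right-angled hexagon.

A compact convex part of $\tilde L$ lifts by holonomy to the nearby leaves, with small metric distortion. Hence arcs and polygons move uniquely and continuously to nearby leaves, and to nearby values of the parameter. This makes the set $\Aa$ of all arcs a $1$-manifold, oriented upwards. It is Hausdorff, since a convergent sequence of arcs converges geometrically in $M$.

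Arcs correspond bijectively to essential proper homotopy classes of paths in leaves. Crossings are determined by the cyclic order of the boundary lines. So $\Aa$ and the next definition do not depend on the metric.

\begin{defi}
A subset of $\Aa$ {\it fills} if its arcs are simple, pairwise disjoint, and give a locally finite decomposition of every leaf into polygons. A {\it frame} is a compact $1$-dimensional submanifold $E\subset\Aa$, made of disjoint simple arcs, such that $\Int(E)$ fills.
\end{defi}

\begin{lem}\label{frame}
Every open subset $U\subset\Aa$ which fills contains a frame. The union of two frames contained in $U$ is a frame.
\end{lem}
\Dim Each $x\in M$ has a neighbourhood in its leaf which is covered by one or two polygons of the decomposition. When these move slightly up and down, they cover a neighbourhood of $x$ in $M$, and their sides stay in the interiors of compact intervals of $U$. Cover $M$ by finitely many such neighbourhoods, and let $E$ be the union of the corresponding intervals. Every leaf is then covered by polygons with sides in $\Int(E)$. Further arcs of $U$ can meet such a polygon only as sides or as disjoint diagonals, which cut it into polygons. Both claims follow. \cvd

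For a metric $g$, define $\Dd(g)\subset\Aa$ as follows. The arc between two boundary lines $p,q$ belongs to $\Dd(g)$ if some point of $\tilde L$ has $p$ and $q$, and no others, as its nearest boundary lines.

\begin{lem}\label{delaunay}
(1) The set $\Dd(g)$ fills.

(2) For a smooth path of metrics $g_t$, the set of pairs $(\alpha,t)$ with $\alpha\in\Dd(g_t)$ is open in $\Aa\times[0,1]$.

(3) Every frame without circle components is contained in $\Dd(g)$ for some metric $g$.
\end{lem}
\Dim The leafwise distance to $\partial M$ is finite by (F1), and it is upper semicontinuous. So it is bounded by some $R$, uniformly in $t$.

(1) The points of $\tilde L$ with at least two nearest boundary lines form a locally finite geodesic graph, with vertices of valence at least three. Its complement is a collar of $\partial\tilde L$. Its edges are compact, because two boundary lines diverge while the distance to the boundary is at most $R$. Choose equivariantly an interior point of each edge, and join it to its two nearest lines by shortest segments. The resulting paths are disjoint, and cut $\tilde L$ into compact discs, one around each vertex. Straightening them gives the arcs of $\Dd(g)$ and a decomposition into polygons.

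(2) Suppose that $x$ has exactly two nearest lines. This is a condition on the ball of radius $R+1$ about $x$, which meets finitely many boundary lines and varies continuously with the leaf and with $t$. The inequalities for the other lines are strict. So they still hold at a nearby point of the bisector of the two continued lines.

(3) First, every arc of length less than $\log3$ belongs to $\Dd(g)$. Indeed, a boundary line at distance less than $\frac12\log3$ from a point is seen from that point under an angle greater than $2\pi/3$. Distinct boundary lines occupy disjoint visual sectors. So no third line is that close to the midpoint of the arc.

Now the intervals of the frame sweep out disjoint rectangles in $M$. Approximate them leafwise by disjoint smooth ones. These have disjoint neighbourhoods $[0,1]\times[-1,1]\times J$, with coordinates $(x,y,s)$, where $s$ is constant on plaques, the rectangle lies in $\{y=0\}$, and $\{x=0,1\}\subset\partial M$. We take these boxes compatible with the collar. Choose a metric equal to $\epsilon^2dx^2+dy^2$ on them.

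The double of each arc of the frame is then homotopic, in its doubled leaf, to the core of an annulus of modulus $1/\epsilon$. By the Schwarz lemma its hyperbolic length is at most $\pi\epsilon$. It suffices to take $\epsilon$ small. \cvd

\section{Leafwise triangulations}\label{LT}
In this section the ideal foliation $\Ff$ is fixed.

\begin{defi}
A {\it leafwise triangulation} of $\Ff$ is a compact $1$-dimensional submanifold $\Ee\subset\Aa$ such that:
\begin{itemize}
\item[(a)] $\Int(\Ee)$ fills, and it cuts the leaves into triangles and a finite total number of quadrilaterals, called {\it flips};
\item[(b)] $\partial\Ee$ consists of the diagonals of the flips; in each flip, one diagonal is the upper end of an interval of $\Ee$ and the other is a lower end.
\end{itemize}
It is {\it full} if it has no circle components.
\end{defi}

\subsection{From leafwise triangulations to taut triangulations}
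Let $\Ee$ be full. Each of its intervals sweeps out a rectangle in $M$, called a {\it wall}. A triangle can move up until one of its sides reaches $\partial\Ee$, and at that moment it is half of a flip. The same holds downwards. So $M$ is a finite union of {\it prisms}, each a product of a triangle with an interval. The prisms are glued laterally along the walls. At each flip, the tops of two prisms are glued to the bottoms of two prisms.

This gives a handle decomposition of $M$. The $0$-handles are thickenings of the slightly shrunk flips, the $1$-handles are the slightly shrunk prisms, and the $2$-handles are thickenings of the slightly shortened walls. It is dual to an ideal triangulation $T(\Ee)$, with one tetrahedron for each flip, one face for each prism, and one edge for each wall. Co-orient the faces as $\Ff$. The only diagonals around an edge come from the two ends of its interval, so $T(\Ee)$ is taut.

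\begin{defi}
A taut triangulation is {\it adapted} to $\Ff$ if it is isotopic to $T(\Ee)$ for some full leafwise triangulation $\Ee$ of $\Ff$.
\end{defi}

\begin{remark}\label{straight}
The walls need not be made of geodesics. Suppose that we have a decomposition into prisms as above, with walls swept out by other representatives of the arcs of $\Ee$. A leaf-preserving homeomorphism takes it, prism by prism, to the geodesic decomposition. This homeomorphism is homotopic to the identity along leafwise geodesics, as a map of pairs. Hence it is isotopic to the identity. In particular $T(\Ee)$ does not depend on the metric, up to isotopy.
\end{remark}

A {\it block} of a leafwise triangulation $\Ee$ is a family of polygons $Q_s$, $s\in[0,1]$, moving upwards, with disjoint embedded interiors and with sides in $\Int(\Ee)$, such that $Q_0$ and $Q_1$ contain no flip. Inside a block, $\Ee$ is a sequence of flips of a polygon, placed at certain heights. Any other sequence with the same ends gives another leafwise triangulation.

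We call {\it sliding} a continuous change of the heights of the flips, through leafwise triangulations. Operation (R1) is a sliding. For full leafwise triangulations, the construction of $T(\Ee)$ shows that a sliding changes it by an isotopy, (R2) by a non ambiguous lune transit, and (R3) by a non ambiguous $2\leftrightarrow3$ transit.

\subsection{Removing the circles}
Circles do occur, for instance in a product fibration. We remove them as one does with the unflipped edges of a layered triangulation.

Let $C$ be a circle of $\Ee$. The leaves without holonomy form a residual set \cite{EMT}. So we can choose $\alpha\in C$ in a leaf without holonomy and without flips. There is a union $\Sigma$ of two triangles of this leaf in which some sequence of flips removes $\alpha$. If $\alpha$ borders two distinct triangles, flip it. Otherwise it is the folded side of a triangle, and we flip the third side first.

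On a product $\Sigma\times[-\epsilon,\epsilon]$ the triangulation is constant. Insert there this sequence of flips, followed by its reverse. We call this operation a {\it pleat}. It cuts $C$, creates no circle, and is a succession of insertions (R2). A pleat can be made arbitrarily thin, and moved within its product region, by sliding.

Finitely many disjoint pleats turn $\Ee$ into a full leafwise triangulation $\Ee^*$. Set
$$[\Ee]:=[T(\Ee^*)]\in\tau(M).$$

\begin{lem}\label{block}
The class $[\Ee]$ does not depend on the pleats. It is unchanged by sliding, and by replacing the sequence of flips in a block with another one having the same ends.
\end{lem}
\Dim Two systems of pleats can be made disjoint from each other by thinning and moving them. Performing both gives a full leafwise triangulation. It is obtained from each of the two by insertions (R2), hence by non ambiguous lune transits. This proves the first claim.

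A system of pleats is disjoint from the flips, so it still serves when they slide a little. Thus $[\Ee]$ is locally constant, hence constant, during a sliding. This covers (R1).

Consider (R2) or (R3) in a block. Slide the flips involved, before and after the operation, close to one level $Q_s$. Outside a thin slab around $Q_s$ the two leafwise triangulations agree. Choose pleats in leaves which do not contain $Q_s$, so as to cut all the circles of both. If the pleats and the slab are thin enough, they are disjoint. We obtain two full leafwise triangulations related by (R2) or (R3), and these define the same taut structure. \cvd

\subsection{Existence and uniqueness}

\begin{lem}\label{extend}
Every frame $E$ is contained in the interior of a leafwise triangulation $\Ee$, and $[\Ee]$ depends only on $E$.
\end{lem}
\Dim Consider the polygons into which $\Int(E)$ cuts the leaves. Mark those which contain an arc of $\partial E$, necessarily as a diagonal. There are finitely many of them. As $E$ is closed, an unmarked polygon remains a polygon of the decomposition when it moves slightly. As $E$ is compact, the unmarked polygons form finitely many one parameter families. Mark one more polygon in each family which is a circle.

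Let $P_1,\dots,P_m$ be the marked polygons. For small $\epsilon$ they sweep out regions $P_j\times[-\epsilon,\epsilon]$ with disjoint embedded interiors. The rest of $M$ is a finite union of regions $Q\times[0,1]$, with sides in $\Int(E)$ and no arc of $E$ inside.

Triangulate each $P_j$, using the arcs of $\partial E$ that it contains, and keep this triangulation constant on $P_j\times[-\epsilon,\epsilon]$. This triangulates both ends of each region $Q\times[0,1]$. Join them by a sequence of flips. The result is a leafwise triangulation containing $E$ in its interior.

Now let $\Ee$ and $\Ee'$ be any two such leafwise triangulations. After a small sliding and a decrease of $\epsilon$, both are constant on each $P_j\times[-\epsilon,\epsilon]$. The two triangulations of $P_j$ both contain the arcs of $\partial E$ in $P_j$. So they are joined by flips which keep these arcs. Insert this sequence in $\Ee$ just below the level $0$, and its reverse just above. By Lemma \ref{block} the class $[\Ee]$ is unchanged, and $E$ is still contained in $\Int(\Ee)$.

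After decreasing $\epsilon$ again, $\Ee$ and $\Ee'$ agree on all the regions $P_j\times[-\epsilon,\epsilon]$. The remaining regions are blocks of both, with the same triangulations at their ends. Lemma \ref{block} gives $[\Ee]=[\Ee']$. \cvd

We write $[E]$ for this class. If $E\subset E'$ are frames, then $[E]=[E']$.

\begin{prop}\label{unique}
An ideal foliation $\Ff$ has adapted taut triangulations, and they all represent the same taut structure $\sG(\Ff)$.
\end{prop}
\Dim For every metric $g$ the set $\Dd(g)$ is open and fills, so it contains a frame $E$. Lemma \ref{extend} and a system of pleats give a full leafwise triangulation. This proves existence.

Put $c(g):=[E]$. It does not depend on the frame $E\subset\Dd(g)$, since the union of two such frames is again one. Along a path of metrics, a frame contained in $\Dd(g_t)$ is contained in $\Dd(g_{t'})$ for $t'$ near $t$, by compactness and Lemma \ref{delaunay} (2). So $c(g_t)$ is locally constant. The set of metrics is convex, hence $c$ is constant.

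Finally, let $\Ee$ be any full leafwise triangulation. By Lemma \ref{frame}, $\Int(\Ee)$ contains a frame $E$, and $E$ has no circles. By Lemma \ref{delaunay} (3), $E\subset\Dd(g)$ for some $g$. Therefore $[T(\Ee)]=[E]=c(g)$. \cvd

\section{The classification of taut structures}\label{CLASS}

\subsection{Homotopy invariance}

\begin{prop}\label{homotopy}
If $\Ff_t$ is a smooth family of ideal foliations, then $\sG(\Ff_t)$ is constant.
\end{prop}
\Dim It is enough to show that a triangulation $T(\Ee)$ adapted to $\Ff_{t_0}$ is adapted to $\Ff_t$ for $t$ near $t_0$. Choose collars and metrics which depend smoothly on $t$. Continue each flip of $\Ee$ to a quadrilateral in a leaf of $\Ff_t$, continuously in $t$.

Each wall is a compact family of arcs. So it continues to a family of arcs of $\Ff_t$, running between the diagonals of the continued flips. Each prism continues in the same way. Along each side of a wall, the continued prisms follow one another in the same order as before, since consecutive ones meet at a continued flip.

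Glue the continued prisms abstractly along these walls and flips. We get a compact manifold, with a local homeomorphism to $M$ which sends boundary to boundary. This map is a covering. It varies continuously with $t$ and has degree one at $t_0$, so it is a homeomorphism. Hence the continued walls form a full leafwise triangulation $\Ee_t$. The triangulations $T(\Ee_t)$ have the same combinatorics and vary continuously, so they are isotopic. \cvd

\subsection{From taut triangulations to foliations}
Let $T$ be a taut triangulation. For each tetrahedron fix a model quadrilateral (an octagon) with its two diagonals, and identify each of its four halves with a model triangle $H$ (a hexagon). For each face $f$ choose a height $\ell_f>0$, and take the prism $H\times[0,\ell_f]$, foliated horizontally. Attach its ends to the halves of quadrilaterals prescribed by $T$.

At an edge $e$, the lateral sides of the prisms in the two stacks form two rectangles $[0,1]\times[0,u_e]$ and $[0,1]\times[0,v_e]$. Glue them by ${\rm id}\times h_e$, where
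$$h_e:[0,u_e]\to[0,v_e]$$
is an increasing diffeomorphism which is a translation near both ends. With fixed collars of the sides, we obtain a smooth foliated manifold. It has a handle decomposition dual to $T$, which identifies it with $M$ up to isotopy. We call the resulting foliations of $M$ the {\it models} of $T$.

\begin{lem}\label{model}
(1) The models of $T$ are ideal foliations, and $T$ is adapted to them.

(2) All ideal foliations to which $T$ is adapted are homotopic.

(3) If two taut triangulations differ by a non ambiguous transit, they are adapted to a common ideal foliation.
\end{lem}
\Dim (1) Every leaf is a union of hexagons glued along alternate sides, and the other sides lie in $\partial M$. So (F1) holds. The double of the leaf is a union of pairs of pants, which gives (F2). Distinct arcs of such a tiling are essential and not homotopic. So the walls define a full leafwise triangulation, and its associated triangulation is $T$ by Remark \ref{straight}.

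(2) For fixed heights the possible maps $h_e$ form a convex set, so the space of all data $(\ell_f,h_e)$ is connected. A smooth path of data gives a smooth bundle of foliated manifolds over an interval. Trivializing it, we see that all models of $T$ are homotopic.

Suppose that $T$ is adapted to $\Ff$. After a small leafwise perturbation the walls are smooth. Choose a transverse coordinate near each flip, and extend these choices to height functions on the prisms. Parametrize the flips by the model quadrilaterals, and the arcs of the walls by $[0,1]$, with their collars. These parametrizations extend over the levels of the prisms, because the group of diffeomorphisms of a disc fixing the boundary is connected. This identifies $\Ff$ with a model of $T$ by a diffeomorphism which respects the handle decompositions. So $\Ff$ is isotopic to a model.

(3) Let $T\to T'$ be a positive transit. Suppose first that it is a lune move at two faces in different stacks of $e$. Choose $h_e$ so that an interior level of the first prism is glued to an interior level of the second. If the two prisms coincide, use two distinct levels, in the order prescribed by the move. Near these levels we have a quadrilateral block. Inserting a flip and its inverse in it gives a full leafwise triangulation of the same foliation, with associated triangulation $T'$.

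Suppose now that it is a $2\to3$ move at a face $f$, with lower tetrahedron $\Delta_1$ and upper tetrahedron $\Delta_2\neq\Delta_1$. Let $d$ be the other upper face of $\Delta_1$, and $c$ the other lower face of $\Delta_2$. No stack consists only of occurrences of $f$. Indeed, two consecutive occurrences would force $\Delta_1=\Delta_2$, and a single one would make the move ambiguous.

Give $f$ a small height $\epsilon$, and all other faces height $1$. Then every stack has height at least $1$. So we can choose all the maps $h_e$ to be translations within distance $1/3$ of the ends. The prism of $f$ is now glued, along two different sides, to the lowest part of the prism of $d$ and to the highest part of the prism of $c$. These three pieces, slightly extended at both ends, form a pentagon block containing exactly the flips $\Delta_1$ and $\Delta_2$. Applying (R3) in this block gives $T'$. \cvd

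\subsection{Proof of Theorem \ref{class}}
By Propositions \ref{unique} and \ref{homotopy}, the map $\sG:{\rm Fol}(M)\to\tau(M)$ is well defined. It is onto by Lemma \ref{model} (1).

If $\sG(\Ff)=\sG(\Ff')$, then triangulations adapted to $\Ff$ and to $\Ff'$ are joined by a chain of taut triangulations, in which consecutive ones differ by a non ambiguous transit. By Lemma \ref{model} (2) and (3), $\Ff$ and $\Ff'$ are homotopic.

Finally, a layered triangulation of a fibration is given by a sequence of flips from a triangulation of the fibre to its image under the monodromy, in which every edge of the first triangulation is flipped. Placing these flips in distinct fibres gives a full leafwise triangulation. So layered triangulations are adapted to the fibration, and its image is $\sG_\psi$. \cvd

\section{Manifolds fibering over $S^1$}\label{FIB}
Assume that $M$ fibres with a fibre of negative Euler characteristic. Let $C_F\subset H^1(M;\R)$ be the open cone over a fibred face $F$. We use the following results of Thurston \cite{Th}.
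\begin{itemize}
\item Every class in $C_F$ is represented by a closed $1$-form which is non singular on $M$ and on $\partial M$.
\item The rational rays of $C_F$ correspond to the isotopy classes of fibrations over $F$.
\item An incompressible surface which represents an integral class of $C_F$, and has no null-homologous union of components, is isotopic to a union of fibres.
\end{itemize}

\subsection{Proof of Theorem \ref{faces} (1)}
Let $\eta$ be a closed $1$-form, non singular on $M$ and on $\partial M$, and let $a$ be its class. We claim that the foliation $\ker\eta$ is ideal. Its leaves are either fibres of a fibration or dense, so (F1) holds. The flow of a vector field $X$ tangent to $\partial M$, with $\eta(X)=1$, identifies the universal cover of $M$ with $\tilde L\times\R$. Hence every leaf $L$ has $\pi_1(L)=\ker a$. This group contains the commutator subgroup of the fundamental group of a fibre, which is a non abelian free group. As $L$ is a retract of its double, (F2) holds.

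Now take any $a\in C_F$, rational or not, and a form $\eta$ as above in the class $a$. Choose closed forms $\eta_1,\dots,\eta_r$ representing a basis of $H^1(M;\R)$. For small coefficients, the forms $\eta+\sum t_i\eta_i$ are non singular on $M$ and on $\partial M$, and their classes fill a convex neighbourhood $U_a\subset C_F$ of $a$. By Proposition \ref{homotopy} their foliations have a common taut structure. By Theorem \ref{class} it equals $\sG_\psi$ for every fibration whose ray meets $U_a$.

Two overlapping sets $U_a$ and $U_b$ share a rational point, so they give the same taut structure. These sets cover the connected set $C_F$. Hence $\sG_\psi$ takes a single value $\sG_F$ over $F$.

Conversely, $\bh(T)$ is unchanged by transits, since they modify the dual $1$-cycle only inside a ball. Let $T$ be layered for a fibration with fibre $Z$ and class $a\in C_F$. Then $a(\bh(T))$ is the number of triangles in an ideal triangulation of $Z$. Therefore
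$$a(\bh(\sG_F))=-2\chi(Z)=2\|a\|,$$
where $\|\cdot\|$ is the Thurston norm. The rational rays are dense in $C_F$. So $\bh(\sG_F)/2$ is the linear form which agrees with the norm on $C_F$, and this form determines $F$. \cvd

\begin{remark}
In \cite{BB} the converse is deduced from the invariance of the semigroup of carried classes under transits \cite[Proposition 5.11]{BB}. We gave another argument because this semigroup is not invariant as a subset of $H_2(M,\partial M;\R)$. For $M=Z\times S^1$ the cone $C_F$ is a half-space. By (1), invariance would force one triangulation $T$ to carry all of it, and hence its closure. But $a(\bh(T))>0$ for every non zero carried class $a$, as it is the sum of the coefficients.
\end{remark}

\subsection{Proof of Theorem \ref{faces} (2)}
Let $T$ carry a class in $C_F$. We shall find a foliation to which both $T$ and a layered triangulation are adapted.

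\medskip

{\it A model with a compact leaf.} The non negative $2$-cycles form a rational polyhedral cone, and $C_F$ is open. So we may assume that the coefficients $w_f$ are integers. In the prism of each face $f$, choose $w_f$ disjoint interior intervals of levels, all of the same small length. At each edge, the two stacks contain equally many of these intervals. Choose the maps $h_e$ so that they match the intervals in order, by translations. The resulting model $\Ff$ has a union of compact leaves, with a product foliated neighbourhood, which represents the given class.

The dual graph of $T$ is connected, and each vertex has two incoming and two outgoing edges. So it has an oriented Euler circuit. This gives a closed positive transversal $\gamma$ which runs through every prism from bottom to top, and hence meets every leaf.

By (F2), $D\Ff$ has no sphere or torus leaf. Novikov's theorem \cite{N} then says that its leaves are $\pi_1$-injective and that its closed transversals are not null-homotopic. So our compact leaves are incompressible. Because of $\gamma$, no union of them is null-homologous. Hence they are fibres of a fibration over $F$. Let $Z$ be one of them.

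\medskip

{\it The leaves in the universal cover.} By Novikov's theorem, each leaf $\lambda$ in $\tilde M$ is simply connected, separates $\tilde M$, and meets any transversal at most once. Moreover, $\lambda$ meets each boundary plane of $\tilde M$ in at most one line. Otherwise some arc would be homotopic into $\partial M$, and its double would be essential in its doubled leaf but null-homotopic in $DM$.

Let $\tilde Z_n$, $n\in\Z$, be the lifts of $Z$, in order. Every lift of $\gamma$ crosses all of them, and so does every boundary plane. A leaf $\lambda$ meets some lift of $\gamma$. So it separates $\tilde Z_m$ from $\tilde Z_n$ for some $m<n$, and therefore it meets every lift of $\gamma$ and every boundary plane. Thus one lift of $\gamma$ parametrizes the leaves by $\R$, and the boundary lines of each leaf correspond bijectively to the boundary planes.

\medskip

{\it A layered triangulation.} Let $\delta$ be a triangulation of $Z$ by arcs. Lift it to $\tilde Z_0$, and record its arcs and triangles as pairs and triples of boundary planes. These determine arcs and triangles in every leaf $\lambda$ between $\tilde Z_0$ and $\tilde Z_1$. They depend continuously on $\lambda$, and the whole family is invariant under $\pi_1(Z)$.

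By continuity, adjacent triangles stay on opposite sides of their common arc. So the triangles in $\lambda$ have disjoint interiors, and their union is open. Up to $\pi_1(Z)$ they belong to finitely many compact families, so their shapes are uniformly bounded and their union is also closed. Hence they triangulate $\lambda$.

This decomposes $M$, cut along $Z$, into one prism for each triangle of $\delta$, with no flips. On the lower side of $Z$ we get the image $\delta'$ of $\delta$ under the return map of the fibration. In the product neighbourhood of $Z$, insert a sequence of flips from $\delta'$ to $\delta$ in which every arc of $\delta'$ is flipped. We obtain a full leafwise triangulation $\Ee$ of $\Ff$, and $T(\Ee)$ is a layered triangulation for the fibre $Z$.

Both $T$ and $T(\Ee)$ are adapted to $\Ff$. By Proposition \ref{unique}, $[T]=[T(\Ee)]=\sG_F$. \cvd

\section{A counterexample to the holographic conjecture}\label{EX}
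Here we consider arbitrary pre-branched ideal triangulations. Each edge has an even number $2k$ of diagonals around it, and we call $1-k$ its {\it index}. The boundary combing of \cite[Section 5]{BB} is a vector field on $\partial M$ with a zero of this index at each end of every edge of non zero index. It is considered up to homotopy through fields with the same list of indices.

\begin{lem}\label{arcs}
The set of proper homotopy classes of edges of index $1$ is invariant under non ambiguous transits.
\end{lem}
\Dim A positive non ambiguous $2\to3$ transit preserves the number of diagonals around each old edge, and creates an edge with two diagonals. For a positive non ambiguous lune transit at an edge $e$, the two faces are co-oriented in opposite rotational directions about $e$. So there are diagonals around $e$. The two edges replacing $e$ and the new edge all have diagonals, and the remaining edges gain only square edges. In both cases the edges without diagonals are the same before and after. \cvd

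\begin{lem}\label{comb}
Two singular combings of a torus which have the same list of indices are equal, if this list contains $1$.
\end{lem}
\Dim After a homotopy, the two fields have the same zeros and agree near them. The angle between them is then a map from the torus to $S^1$, and they are homotopic if its class in $H^1(\partial M;\Z)$ vanishes. Dragging a zero of index $1$ once around a simple loop changes this class by the Poincar\'e dual of the loop, up to sign. So the class can be made zero. \cvd

This dragging is induced by an isotopy of $M$. So it cannot be excluded from the equivalence of combings, since triangulations are considered up to isotopy.

\subsection{Proof of Theorem \ref{counter}}
Let $M$ be the figure-eight knot exterior. Its fibre $Z$ is a one-holed torus, and its monodromy is $\psi(x,y)=(2x+y,x+y)$. The essential simple arcs of $Z$ correspond to the primitive vectors $\pm(x,y)\in\Z^2$. For $n\geq1$, let $\alpha_n$ correspond to $(n,1)$.

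If two such arcs are properly homotopic in $M$, then lifting the homotopy to $Z\times\R$ shows that they differ by a power of $\psi$. The form $x^2-xy-y^2$ is $\psi$-invariant, and it takes distinct values at the vectors $(n,1)$. Hence the arcs $\alpha_n$ are pairwise not properly homotopic in $M$.

Let $T_n$ be a layered triangulation which starts from a triangulation of $Z$ containing $\alpha_n$, and whose first flip is at another arc. Then $\alpha_n$ is a square edge of the first tetrahedron $\Delta$. Perform a lune move at the two faces of $\Delta$ which meet along this square edge. This move is ambiguous. Choose either of its two pre-branchings, and call the result $T'_n$. All the $T_n$ represent $\sG_\psi$, so all the $T'_n$ are equivalent under pre-branching transits.

Let us compute the indices in $T'_n$. The new edge of the lune has two square edges around it, and nothing else. The same holds for the copy of $\alpha_n$ which lies between $\Delta$ and the lune. So these two edges have index $1$. The other copy of $\alpha_n$ keeps its two old diagonals. The four new diagonals lie on two opposite sides of the lune, two on each. Hence the non zero indices of the edges of $T'_n$ are
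$$(1,1,-1,-1)\qquad\text{or}\qquad(1,1,-2),$$
according as these two sides are distinct edges or not. By Lemma \ref{comb}, the $T'_n$ have at most two different boundary combings. So infinitely many of them have the same one.

On the other hand, $T'_n$ has exactly two edges of index $1$, and one of them is homotopic to $\alpha_n$. By Lemma \ref{arcs}, a non ambiguous structure is represented by at most two of the $T'_n$. This proves the theorem. \cvd

\end{document}
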